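\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large Isolated singularities for fractional Lane-Emden equations\\[1.5mm]
beyond the Sobolev exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the isolated singularities of nonnegative solutions of
$$(-\Delta)^s u=|x|^\theta u^p\quad{\rm in}\ B_1\setminus\{0\},\qquad u=h\quad{\rm in}\ \R^N\setminus B_1,$$
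where $s\in(0,1]$, $N>2s$, $\theta\in(-2s,0]$, $\frac{N+\theta}{N-2s}<p<\frac{N-1+2s+2\theta}{(N-1-2s)_+}$ and $p\neq\frac{N+2s+2\theta}{N-2s}$. Either the singularity is removable, or $|x|^{\frac{2s+\theta}{p-1}}u(x)$ tends to an explicit positive constant. No symmetry, upper bound or finite energy is assumed. The range contains Sobolev supercritical exponents, for which the result appears to be new even for the Laplacian. For $\theta=0$ the conclusion fails at the upper endpoint.
\end{abstract}

\tableofcontents
\medskip
\noindent{\small{\bf AMS Subject Classifications}: 35R11; 35B40; 35J61.}

\section{Introduction}

Let $s\in(0,1]$ and $N>2s$. We write $B_r(y)$ for the open ball of $\R^N$ with center $y$ and radius $r$, and $B_r=B_r(0)$. This paper deals with the behavior at the origin of solutions of
\begin{equation}\label{E}
\begin{cases}
(-\Delta)^s u=|x|^\theta u^p&{\rm in}\ B_1\setminus\{0\},\\
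u=h&{\rm in}\ \R^N\setminus B_1,
\end{cases}
\end{equation}
where $\theta\in(-2s,0]$, $p>\frac{N+\theta}{N-2s}$, $h\geq0$, and $(-\Delta)^s$ is the operator with Fourier symbol $|\xi|^{2s}$. A \emph{solution} is a nonnegative function in $C(B_1\setminus\{0\})\cap L^1_s$, where $L^1_s=L^1(\R^N,(1+|x|)^{-N-2s}dx)$, which satisfies the equation in the sense of distributions in $B_1\setminus\{0\}$. For $s=1$ the exterior condition and the condition $u\in L^1_s$ are dropped. The singularity is \emph{removable} if $u$ extends continuously to the origin.

When $s=1$ and $\theta=0$, the singularities were classified for $1<p\leq\frac{N+2}{N-2}$ by Lions \cite{L}, Aviles \cite{A}, Gidas-Spruck \cite{GS} and Caffarelli-Gidas-Spruck \cite{CGS}. For $p>\frac{N+2}{N-2}$, Bidaut-V\'eron and V\'eron \cite{BV} studied the solutions which satisfy
\begin{equation}\label{BVbound}
\limsup_{x\to0}|x|^{\frac2{p-1}}u(x)<+\infty .
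\end{equation}
If $p<\frac{N+1}{N-3}$, they proved that such a solution is either regular or asymptotic to the radial homogeneous solution. The usual proof of (\ref{BVbound}) rests on a Liouville theorem which is false for supercritical $p$, and (\ref{BVbound}) remains a hypothesis in the recent work \cite{XY} on a related equation. Nonradial homogeneous solutions exist for a range of exponents above $\frac{N+1}{N-3}$, see \cite{DGW}.

When $s\in(0,1)$, set
$$p_S(\theta)=\frac{N+2s+2\theta}{N-2s},\qquad p_S=p_S(0).$$
For $\theta=0$, the case $p<\frac N{N-2s}$ is treated in \cite{CQ} and the case $p=p_S$ in \cite{CJSX}. Yang and Zou \cite{YZ1,YZ2} found the exact asymptotics for $N\geq2$, $\theta\in(-2s,0]$ and
\begin{equation}\label{YZrange}
\frac{N+\theta}{N-2s}<p\leq\frac{N+2s+\theta}{N-2s},\qquad p\neq p_S(\theta).
\end{equation}
All these exponents lie below $p_S$. To describe the results of Chen and Zhou \cite{CZ}, let
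$$\cC_s(\tau)=2^{2s}\frac{\Gamma(\frac{N+\tau}2)\Gamma(\frac{2s-\tau}2)}{\Gamma(-\frac\tau2)\Gamma(\frac{N-2s+\tau}2)},\qquad
\alpha=\frac{2s+\theta}{p-1},\qquad \cK_{p,\theta}=\cC_s(-\alpha)^{\frac1{p-1}}.$$
They showed that a non-removable solution satisfies
\begin{equation}\label{CZbound}
C_0^{-1}\cK_{p,\theta}\leq\liminf_{x\to0}|x|^\alpha u(x)\leq\cK_{p,\theta}\leq\limsup_{x\to0}|x|^\alpha u(x)\leq C_0\cK_{p,\theta}
\end{equation}
for some $C_0\geq1$. For general $h$ this is proved when $\theta=0$ and $p<p_S$. In the other cases they assume either a Harnack inequality for $u$, or that $h$ is radial and decreasing and $u\geq h(1)$ in $B_1$. The latter assumption forces $u$ to be radial and decreasing.

Our aim is to go beyond the Sobolev exponent without any such assumption, and to replace (\ref{CZbound}) by a limit. Put
$$p^*(\theta)=\frac{N-1+2s+2\theta}{N-1-2s}\quad{\rm if}\ N>1+2s,\qquad p^*(\theta)=+\infty\quad{\rm if}\ N\leq1+2s.$$

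\begin{theorem}\label{T1}
Assume that $s\in(0,1]$, $N>2s$, $\theta\in(-2s,0]$ and
\begin{equation}\label{range}
\frac{N+\theta}{N-2s}<p<p^*(\theta),\qquad p\neq p_S(\theta).
\end{equation}
Let $u$ be a solution of (\ref{E}). Then either the singularity is removable, or
\begin{equation}\label{limit}
\lim_{x\to0}|x|^{\frac{2s+\theta}{p-1}}u(x)=\cK_{p,\theta}.
\end{equation}
\end{theorem}

For $\theta=0$, the exponent $p_S$ must be excluded because of the Delaunay solutions \cite{CGS,DDGW}. The conclusion also fails at $p^*(0)$. The following examples are classical for $s=1$.

\begin{theorem}\label{T2}
Let $N>1+2s$, $\theta=0$ and $p=p^*(0)$. For every $\xi\in B_1$, the function
$$u_\xi(x)=\cK_{p,0}\,(1-|\xi|^2)^{\alpha/2}\,(|x|-\xi\cdot x)^{-\alpha}$$
solves $(-\Delta)^su=u^p$ in $\R^N\setminus\{0\}$.
\end{theorem}

In the radial setting of \cite{CZ}, no upper restriction on $p$ is needed.

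\begin{theorem}\label{T3}
Assume that $\theta\in(-2s,0]$, $p>\frac{N+\theta}{N-2s}$ and $p\neq p_S(\theta)$. If a solution of (\ref{E}) is radial and nonincreasing near the origin, then either its singularity is removable or (\ref{limit}) holds.
\end{theorem}

\begin{remark}\rm
$(i)$ For $s=1$ and $\theta=0$, Theorem \ref{T1} removes the hypothesis (\ref{BVbound}) from the theorem of \cite{BV} in the whole interval $\frac{N+2}{N-2}<p<\frac{N+1}{N-3}$. In dimension three it covers every $p>5$.

$(ii)$ The range (\ref{range}) strictly contains (\ref{YZrange}) when $\theta>-\frac{4s}{N+1-2s}$. For the remaining values of $\theta$ it is contained in (\ref{YZrange}). We do not claim that $p^*(\theta)$ is optimal for $\theta<0$, and we do not classify nonradial solutions for $p\geq p^*(\theta)$.
\end{remark}

The main step in the proof of Theorem \ref{T1} is the pointwise bound.

\begin{proposition}\label{Pupper}
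Under the assumptions of Theorem \ref{T1}, $u(x)\leq C|x|^{-\alpha}$ for $0<|x|\leq\frac12$, where $C$ may depend on $u$.
\end{proposition}

To prove it, we cut the superlevel sets of $|x|^\theta u^p$ into parallel segments. Under the Riesz kernel, two segments attract each other according to the order of their midpoints. The equation shows that the total attraction between the segments with midpoints on opposite sides of a hyperplane is bounded. An asymmetry at scale $r$ would produce an attraction at least of order $r^{N-1-2s-2\alpha}$, and this is unbounded as $r\to0$ exactly when $p<p^*(\theta)$. Hence blow-up limits are radial and nonincreasing, and this is known before any pointwise bound. For $p>p_S$, radial solutions decay slowly, so a concentration point remains visible at all larger scales. If the bound failed, some blow-up limit would be singular away from its center, which is impossible.

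The sign of the attraction between segments is not new. It is the basis of the continuous Steiner symmetrization argument of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}; see also Brock \cite{B}. The same decomposition and sign property, together with an average over directions, are used in \cite{O} to prove the subcritical H\'enon-Lane-Emden conjecture, and \cite{LLZ} adapts that method to fractional systems. Yang \cite{Y} applies a localized continuous symmetrization to the critical $p$-Laplace equation under two-sided pointwise bounds. The new ingredients here are the estimate of Proposition \ref{Pkey}, which holds across an uncontrolled singularity, and its use in a supercritical blow-up argument. For radial solutions we use an infinite system of ODEs, an idea of \cite{AC1,AC2}.

Section 2 contains the integral bounds, the estimate for segments and the study of radial solutions. Proposition \ref{Pupper} is proved in Section 3, and the three theorems in Section 4. Section 5 treats an exterior problem.

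\section{Preliminary}

We fix $\theta\in(-2s,0]$, $p>\frac{N+\theta}{N-2s}$ and a solution $u$ of (\ref{E}). The positive constants $c,C$ may depend on $u$. Put
$$\sigma=N-2s,\qquad\alpha_0=\frac{2s}{p-1}.$$
Then $0<\alpha<\sigma$, and
$$p<p^*(\theta)\Leftrightarrow2\alpha>\sigma-1,\qquad p\neq p_S(\theta)\Leftrightarrow2\alpha\neq\sigma,\qquad p>p_S\Leftrightarrow2\alpha_0<\sigma.$$
Let $G(x)=\gamma|x|^{-\sigma}$ be the fundamental solution of $(-\Delta)^s$. We recall the classical formula
\begin{equation}\label{power}
G*|\cdot|^{-\beta-2s}=\cC_s(-\beta)^{-1}|\cdot|^{-\beta},\qquad0<\beta<\sigma.
\end{equation}
Fix $\eta\in C_c^\infty(B_1)$ with $0\leq\eta\leq1$ and $\eta=1$ in $B_{3/4}$, and set
$$g=\eta|x|^\theta u^p\ \ {\rm in}\ \R^N\setminus\{0\},\qquad g(0)=\liminf_{x\to0}g(x)\in[0,+\infty],\qquad V=G*g.$$
Thus $g$ is lower semicontinuous. Iterating the interior H\"older estimates for $(-\Delta)^s$ (see \cite{S}) shows that $u$ is locally Lipschitz in $B_1\setminus\{0\}$. Hence $g$ is locally Lipschitz in $\R^N\setminus\{0\}$.

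\subsection{Integral upper bounds}

The first lemma is standard, and we include a proof for completeness.

\begin{lemma}\label{Lrep}
We have $g\in L^1(\R^N)$, and $u=V+H$ in $B_{3/4}\setminus\{0\}$ with $H\in C^\infty(B_{3/4})$. The function $V$ is locally Lipschitz in $\R^N\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $s=1$, both $u$ and $g$ are integrable near the origin by \cite{BL}. Let $s<1$. Take a smooth, convex, nonincreasing $\Phi$ with $\Phi(0)=1$ and $\Phi=0$ on $[1,\infty)$, and put $\zeta_\ep=\Phi(\ep G)$. This function vanishes near $0$, and $(-\Delta)^s\zeta_\ep\leq0$ by convexity. Hence $(-\Delta)^s(\eta\zeta_\ep)\leq C(1+|x|)^{-N-2s}$ uniformly in $\ep\in(0,1)$. Testing the equation with $\eta\zeta_\ep$ and letting $\ep\to0$ gives $g\in L^1$.

Now let $s\in(0,1]$, $\varphi\in C_c^\infty(B_1)$ and $\varphi_\ep=\varphi\,\eta(\cdot/\ep)$. Then $|(-\Delta)^s\varphi_\ep|\leq C\ep^N(\ep+|x|)^{-N-2s}$, and H\"older's inequality in $B_{1/2}$ gives
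$$\int u\,|(-\Delta)^s\varphi_\ep|\leq C\ep^N+C\|g\|_{L^1}^{1/p}\,\ep^{\sigma-\frac{N+\theta}p}\to0.$$
Testing with $\varphi-\varphi_\ep$, we see that the equation holds in the sense of distributions in $B_1$. So $H=u-V$ is $s$-harmonic, and hence smooth, in $B_{3/4}$. The last assertion holds because $g$ is integrable and locally Lipschitz away from $0$.
\end{proof}

The natural size of $u$ on the ball $B_r(x)$ is
$$A(x,r)=r^{-\alpha_0}(|x|+r)^{-\frac\theta{p-1}}=r^{-\alpha}\Big(1+\frac{|x|}r\Big)^{-\frac\theta{p-1}}.$$
Note that $r^\alpha A(x,r)$ is at least $1$ and is nonincreasing in $r$. For $x=0$, the next bound is the integral estimate of \cite{CZ}.

\begin{lemma}\label{Lmorrey}
For $|x|\leq\frac14$ and $r>0$, we have $\int_{B_r(x)}g\leq Cr^\sigma A(x,r)$.
\end{lemma}

\begin{proof}
For $r>\frac14$ this follows from $g\in L^1$. Let $r\leq\frac14$ and $M=r^{-\sigma}\int_{B_r(x)}g$. By Lemma \ref{Lrep}, $u\geq2^{-\sigma}\gamma M-C$ in $B_r(x)$. So either $M\leq C\leq CA(x,r)$, or $u\geq cM$ in $B_r(x)$. In the second case $M\geq cr^{2s}(|x|+r)^\theta M^p$, which is the desired bound.
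\end{proof}

\subsection{An estimate for the segments of superlevel sets}

Let $\Omega=\{X=(x,\ell):0<\ell<g(x)\}\subset\R^{N+1}$. This set is open, and its Lebesgue measure is $|\Omega|=\|g\|_{L^1}$. Fix $e\in\Sp$. For $X=(x,\ell)\in\Omega$, let $I_X$ be the connected component of $\{g>\ell\}\cap(x+\R e)$ which contains $x$. It is a bounded open segment. We denote its endpoints by $P_X$ and $Q_X=P_X+|I_X|e$, and put
$$m_X=\tfrac12(P_X+Q_X)\cdot e.$$
These are Borel functions of $(X,e)$, since $|P_X-x|$ and $|Q_X-x|$ are lower semicontinuous. At each endpoint $g\leq\ell$, with equality if the endpoint is not the origin. Also
\begin{equation}\label{PQ}
|Q_X|^2-|P_X|^2=2m_X|I_X|.
\end{equation}
For $m_X>0$ we may therefore define a nonnegative number by
$$D(X)=\ell^{1/p}\,\frac{|Q_X|^{-\theta/p}-|P_X|^{-\theta/p}}{|I_X|}\ \ {\rm if}\ |Q_X|\leq\tfrac12,\qquad D(X)=0\ \ {\rm otherwise}.$$
We use the convention $0^0=1$, so that $D=0$ when $\theta=0$. For a ball $B$, let $\Omega^e(B)=\{X\in\Omega:I_X\subset B\}$.

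\begin{proposition}\label{Pkey}
There is $C>0$ such that, for every $e\in\Sp$ and every ball $B$ of radius $R>0$,
\begin{equation}\label{variance}
\iint_{\Omega^e(B)\times\Omega^e(B)}(m_X-m_Y)^2\,dX\,dY\leq CR^{\sigma+3}
\end{equation}
and
\begin{equation}\label{drift}
\int_{\{m_X>0\}}D(X)\,dX\leq C.
\end{equation}
\end{proposition}

For the proof we define
$$V_Y(x)=\frac1{|I_Y|}\int_{I_Y}G(x-y)\,d\mathcal H^1(y),\qquad F(X,Y)=\frac{V_Y(P_X)-V_Y(Q_X)}{|I_X|}.$$
If $N\geq2$, we only consider pairs of segments on different lines. For each $X$, this excludes a null set of $Y$. If $N=1$, then $\sigma<1$ and $F$ is always finite.

\begin{lemma}\label{Lpair}
We have $F(X,Y)=-F(Y,X)$. If $m_X\geq m_Y$, then $F(X,Y)\geq0$. If moreover $I_X$ and $I_Y$ lie in a ball of radius $R$, then
$$F(X,Y)\geq\gamma\sigma(2R)^{-\sigma-2}(m_X-m_Y).$$
\end{lemma}

\begin{proof}
Let $I=(a,b)$ and $J$ be the images of $I_X$ and $I_Y$ under $x\mapsto x\cdot e$. Let $\rho$ be the distance between the two lines, and put $K(t)=\gamma(t^2+\rho^2)^{-\sigma/2}$ and $T(t)=|I\cap(J+t)|$. Since $K(\tau)=\int_{|\tau|}^\infty|K'|$,
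\begin{align*}
|I||J|F(X,Y)&=\int_0^\infty|K'(t)|\Big(|J\cap(a-t,a+t)|-|J\cap(b-t,b+t)|\Big)dt\\
&=\int_0^\infty|K'(t)|\big(T(t)-T(-t)\big)dt.
\end{align*}
Exchanging $X$ and $Y$ replaces $T(t)$ by $T(-t)$, which gives the antisymmetry. The overlap $T(t)$ is a nonincreasing function of $|t-(m_X-m_Y)|$. So $T(t)\geq T(-t)$ for $t>0$ when $m_X\geq m_Y$.

If both segments lie in a ball of radius $R$, then $t^2+\rho^2\leq4R^2$ wherever $T(t)>0$. There $|K'(t)|\geq\gamma\sigma(2R)^{-\sigma-2}|t|$. We conclude because $\int_\R tT(t)\,dt=|I||J|(m_X-m_Y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey}]
\emph{Step 1.} We claim that if $m_X>0$, then $V$ is finite at $P=P_X$ and $Q=Q_X$, and
\begin{equation}\label{balance}
V(P)-V(Q)\leq\big(C-D(X)\big)|I_X|.
\end{equation}
By (\ref{PQ}) we have $|Q|>|P|$, so $Q\neq0$ and $g(Q)=\ell$. If $|P|\leq\frac12$, then
\begin{equation}\label{atP}
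V(P)+H(P)\leq\ell^{1/p}|P|^{-\theta/p}.
\end{equation}
This is an equality if $P\neq0$. If $P=0$, it follows from Fatou's lemma along a sequence $x_j\to0$ with $g(x_j)\to g(0)\leq\ell$.

If $|Q|\leq\frac12$, then $V(Q)+H(Q)=\ell^{1/p}|Q|^{-\theta/p}$, and (\ref{balance}) follows since $H$ is Lipschitz in $\bar B_{1/2}$. Let $|Q|>\frac12$. If $|P|\geq\frac14$, we use that $V$ is Lipschitz on $\bar B_1\setminus B_{1/4}$. If $|P|<\frac14$, then $|I_X|\geq\frac14$, and $V(P)\leq C$ by (\ref{atP}) because $\ell=g(Q)\leq C$. This proves the claim.

\smallskip
\emph{Step 2.} Fix $\lambda>0$ and let $S=\{X\in\Omega:m_X>\lambda\}$. We show that $F\in L^1(S\times S)$. Put $g_S(y)=|\{\ell:(y,\ell)\in S\}|$. On each line parallel to $e$ and at each level, $S$ consists of whole segments, and so does $\Omega$. Tonelli's theorem gives
\begin{equation}\label{superpose}
\int_SV_Y\,dY=G*g_S,\qquad\int_\Omega V_Y\,dY=V.
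\end{equation}
For $X=(x,\ell)\in S$ we have $Q_X\cdot e>\lambda$ and $\ell=g(Q_X)$. Thus $g_S\leq\sup_{\{x\cdot e>\lambda\}}g<\infty$. As $g_S$ is supported in $B_1$, the potential $G*g_S$ is bounded.

On a given line and at a given level $\ell$, the number of segments of $S$ is at most the number of points with $x\cdot e>\lambda$ and $g(x)=\ell$. By the one-dimensional area formula,
$$\int_S\frac{dX}{|I_X|}\leq\int_{\{x\cdot e>\lambda\}}|\partial_eg|\,dx<\infty.$$
Therefore $\iint_{S\times S}|F|\leq2\|G*g_S\|_\infty\int_S|I_X|^{-1}dX<\infty$. By antisymmetry, $\iint_{S\times S}F=0$.

\smallskip
\emph{Step 3.} By (\ref{balance}) and (\ref{superpose}), for every $X\in S$,
$$D(X)+\int_{\Omega\setminus S}F(X,Y)\,dY\leq C-\int_SF(X,Y)\,dY.$$
We have $F\geq0$ on $S\times(\Omega\setminus S)$ by Lemma \ref{Lpair}. Integrating over $S$ and using Step 2, we obtain
\begin{equation}\label{cut}
\int_{\{m_X>\lambda\}}D(X)\,dX+\iint_{\{m_Y<\lambda<m_X\}}F(X,Y)\,dX\,dY\leq C|\Omega|,
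\end{equation}
where $C$ does not depend on $\lambda$ or $e$. Letting $\lambda\to0$ gives (\ref{drift}). Replacing $e$ by $-e$ shows that the bound on the double integral also holds for $\lambda<0$. By Lemma \ref{Lpair}, for every $\lambda\neq0$,
$$\iint_{\Omega^e(B)\times\Omega^e(B)}(m_X-m_Y)\,{\bf1}_{\{m_Y<\lambda<m_X\}}\,dX\,dY\leq CR^{\sigma+2}.$$
The left side vanishes for $\lambda$ outside an interval of length $2R$. Integration in $\lambda$ gives (\ref{variance}).
\end{proof}

\subsection{Radial solutions in the whole space}

In this subsection $\vartheta\in\{0,\theta\}$ and $\beta=\frac{2s+\vartheta}{p-1}$. We assume that $\beta<\sigma$ and $\kappa:=\sigma-2\beta\neq0$, and we write $\cK=\cK_{p,\vartheta}$. Consider
\begin{equation}\label{whole}
U=G*(|y|^\vartheta U^p).
\end{equation}
For $0\leq\rho<1$, the mean of $|e-\rho\omega|^{-\sigma}$ over $\omega\in\Sp$ is the hypergeometric series
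$$\sum_{n\geq0}\frac{(\sigma/2)_n(1-s)_n}{n!\,(N/2)_n}\rho^{2n}.$$
Its coefficients are nonnegative since $s\leq1$. Hence, for $U(y)=|y|^{-\beta}v(\ln|y|)$, equation (\ref{whole}) becomes
\begin{equation}\label{system}
v=\sum_{n\geq0}\gamma_nw_n,\qquad w_n(t)=\int_0^\infty\big(e^{-a_n\tau}v^p(t-\tau)+e^{-b_n\tau}v^p(t+\tau)\big)d\tau,
\end{equation}
with $\gamma_n\geq0$, $a_n=2n+\sigma-\beta$ and $b_n=2n+\beta$. By (\ref{power}),
\begin{equation}\label{sum}
\sum_{n\geq0}\gamma_n(a_n^{-1}+b_n^{-1})=\cK^{1-p}.
\end{equation}
A bounded, continuous, nonnegative solution of (\ref{system}) on $\R$ will be called a \emph{profile}.

\begin{lemma}\label{Lode}
$(i)$ Let $\phi\geq0$ be bounded and continuous on $\R$. Suppose that every sequence $t_k\to-\infty$ has a subsequence along which $\phi(\cdot+t_k)$ converges locally uniformly to a profile. Then $\phi(t)$ tends to $0$ or to $\cK$ as $t\to-\infty$. The same holds with $+\infty$ in place of $-\infty$.

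$(ii)$ If $\kappa>0$, every profile $v\not\equiv0$ tends to $\cK$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
For any bounded continuous $v\geq0$, the functions $w_n$ in (\ref{system}) satisfy $|w_n'|\leq\|v\|_\infty^p$ and
\begin{equation}\label{ode}
w_n''+\kappa w_n'-a_nb_nw_n+(a_n+b_n)v^p=0.
\end{equation}
Define
$$E[v]=\sum_{n\geq0}\frac{\gamma_n}{2(a_n+b_n)}\big(a_nb_nw_n^2-(w_n')^2\big)-\frac{v^{p+1}}{p+1}.$$
By (\ref{sum}) the series converges uniformly, so $E[v]$ is a bounded continuous function. If $v_k\to v$ boundedly and locally uniformly, then $E[v_k]\to E[v]$ locally uniformly.

Let $v$ be a profile. Then
\begin{equation}\label{modulus}
\|w_n(\cdot+t)-w_n\|_\infty\leq p\|v\|_\infty^{p-1}(a_n^{-1}+b_n^{-1})\|v(\cdot+t)-v\|_\infty.
\end{equation}
Using this for the tail of the series (\ref{system}), and the bound on $w_n'$ for the other terms, we get $\|v(\cdot+t)-v\|_\infty\leq C|t|+\frac12\|v(\cdot+t)-v\|_\infty$. So $v$ is Lipschitz, and (\ref{modulus}) gives $|w_n'|\leq C(a_n^{-1}+b_n^{-1})$. We may thus differentiate (\ref{system}) and $E[v]$ term by term. By (\ref{ode}),
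$$E[v]'=\kappa\sum_{n\geq0}\frac{\gamma_n}{a_n+b_n}(w_n')^2.$$
So $E[v]$ is monotone. If it is constant on an open interval, then so are $v$ and all the $\gamma_nw_n$, and (\ref{sum}), (\ref{ode}) give $v=\cK^{1-p}v^p$ there. On that interval, either $v=0$ and $E[v]=0$, or $v=\cK$ and
$$E[v]=E_*:=\Big(\frac12-\frac1{p+1}\Big)\cK^{p+1}>0.$$

$(i)$ Suppose that $E[\phi]$ has no limit at $-\infty$. Then it crosses some interval $[E_1,E_2]$, containing neither $0$ nor $E_*$, infinitely often in both directions. Let $\kappa>0$. Choose $t_k<t_k'$ with $t_k\to-\infty$, such that $E[\phi](t_k)=E_2$, $E[\phi](t_k')=E_1$ and $E[\phi]\leq E_2$ on $[t_k,t_k']$. Along a subsequence, $\phi(\cdot+t_k)$ tends to a profile $v$ with $E[v](0)=E_2$. Since $E[v]$ is nondecreasing, $t_k'-t_k\to\infty$. Then $E[v]=E_2$ on $(0,\infty)$, which is impossible. For $\kappa<0$ we use the upward crossings instead.

Hence $E[\phi]$ has a limit, and all limit profiles have the same constant energy. They are therefore all equal to $0$ or all equal to $\cK$. The proof at $+\infty$ is the same.

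$(ii)$ A profile is Lipschitz and the limits of its translates are profiles, so $(i)$ applies to $v$ at both ends. If $v(+\infty)=0$, then $0\leq E[v](-\infty)\leq E[v](+\infty)=0$. Thus $E[v]\equiv0$ and $v\equiv0$.
\end{proof}

\section{Upper bounds}

\subsection{Blow-up limits}

Let $d(x)=|x|$ if $\theta<0$, and $d(x)=1$ if $\theta=0$. We use two kinds of sequences $(x_k,r_k)\to(0,0)$, with $|x_k|\leq\frac14$ and $r_k>0$:
\begin{itemize}
\item \emph{centered} sequences, where $x_k=0$; for these we put $\vartheta=\theta$;
\item \emph{flat} sequences, where $r_k/d(x_k)\to0$; for these we put $\vartheta=0$.
\end{itemize}
With $A_k=A(x_k,r_k)\geq r_k^{-\alpha}$, define
$$u_k(y)=A_k^{-1}u(x_k+r_ky),\qquad g_k(y)=A_k^{-1}r_k^{2s}g(x_k+r_ky).$$
By Lemma \ref{Lrep},
$$u_k=G*g_k+o(1),\qquad g_k=(1+o(1))|y|^\vartheta u_k^p,$$
where $o(1)\to0$ uniformly on bounded sets. Lemma \ref{Lmorrey} gives
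\begin{align}
\int_{B_R}g_k&\leq CR^{\sigma-\alpha}&&{\rm for}\ R\geq1,\label{large}\\
\int_{B_\delta(y)}g_k&\leq C_L\delta^{\sigma-\alpha_0}&&{\rm for}\ |y|\leq L,\ \delta\leq1\ {\rm and}\ k\geq k(L).\label{small}
\end{align}
In particular $\int_{|y|>R}|y|^{-\sigma}g_k\leq CR^{-\alpha}$ for $R\geq1$. Since $G\in L^1_{loc}$, the following facts hold.
\begin{enumerate}
\item[(a)] The sequence $u_k$ is precompact in $L^1_{loc}(\R^N)$. It is precompact in $C_{loc}(O)$ if the $g_k$ are locally uniformly bounded in the open set $O$ as $k\to\infty$.
\item[(b)] If $g_k\to g_\infty$ in $L^1_{loc}(\R^N)$, then $u_k\to U:=G*g_\infty$ in $L^1_{loc}(\R^N)$ and $g_\infty=|y|^\vartheta U^p$. So $U$ solves (\ref{whole}).
\end{enumerate}

\emph{In the rest of this section we assume (\ref{range}).} Define $\Omega_k$, $\Omega_k^e(B)$, $I_X$ and $m_X$ as before, with $g_k$ in place of $g$. The natural map from $\Omega_k$ onto $\Omega$ multiplies measures by $A_kr_k^\sigma$, and differences of midpoints by $r_k$. So (\ref{variance}) gives, uniformly in $e$,
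\begin{equation}\label{vark}
\iint_{\Omega_k^e(B_R)\times\Omega_k^e(B_R)}(m_X-m_Y)^2\,dX\,dY\leq CR^{\sigma+3}\frac{r_k^{1-\sigma}}{A_k^2}\leq CR^{\sigma+3}r_k^{2\alpha+1-\sigma}\to0.
\end{equation}

Let $\bP$ be the uniform probability measure on $\Sp$, and let $X=(x,\ell)\in\Omega_k$. If $I_X\not\subset B_t(x)$, then $g_k>\ell$ on one of the two segments $[x,x\pm te]$. Polar coordinates and Chebyshev's inequality give
\begin{equation}\label{long}
\bP\{e:I_X\not\subset B_t(x)\}\leq\frac2{\ell\,|B_t|}\int_{B_t(x)}g_k.
\end{equation}

\begin{lemma}\label{Lsym}
Suppose that $g_k\to g_\infty\not\equiv0$ in $L^1_{loc}(\R^N)$. Then $g_\infty$ is a nonincreasing function of $|y-z|$ for some $z\in\R^N$. If $\vartheta<0$, then $z=0$.
\end{lemma}

\begin{proof}
Call a function \emph{$(e,\lambda)$-symmetric} if, on almost every line parallel to $e$, it is a nonincreasing function of $|y\cdot e-\lambda|$. Among locally integrable functions, this property is preserved by limits in the sense of distributions.

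\smallskip
\emph{Step 1.} We show that for almost every $e$ there is $\lambda(e)$ such that $g_\infty$ is $(e,\lambda(e))$-symmetric. For $j\geq1$ and $R\geq2j$, let
$$\mu_k(e,j,R)=\big|\{X=(x,\ell)\in\Omega_k:|x|<j,\ I_X\not\subset B_R\}\big|.$$
The levels $\ell\leq R^{-s}$ contribute at most $|B_j|R^{-s}$. For the other levels we use (\ref{long}) with $t=R/2$, whose right side is at most $CR^{-s}$ by (\ref{large}). Thus $\int\mu_k(e,j,R)\,d\bP(e)\leq C_jR^{-s}$ for all $k$.

Choose an increasing sequence $R_j\geq2j$ with $C_jR_j^{-s}\leq4^{-j}$. By Fatou's lemma, for almost every $e$,
$$\liminf_{k\to\infty}\sum_j2^j\mu_k(e,j,R_j)<\infty.$$
Fix such an $e$, and pass to a subsequence along which $\mu_k(e,j,R_j)\leq C_e2^{-j}$ for all $j$ and $k$.

Write $\Omega_{k,j}=\Omega_k^e(B_{R_j})$. Since $g_\infty\not\equiv0$, there is $j_0$ such that $|\Omega_{k,j_0}|\geq c>0$ for large $k$. Let $\lambda_k$ be the mean of $m_Y$ over $\Omega_{k,j_0}$. As $|\lambda_k|\leq R_{j_0}$, we may assume that $\lambda_k\to\lambda$. For each $j\geq j_0$, Jensen's inequality and (\ref{vark}) give $\int_{\Omega_{k,j}}(m_X-\lambda_k)^2dX\to0$. Since $|\Omega_{k,j}|$ is bounded in $k$, it follows that $\int_{\Omega_{k,j}}|m_X-\lambda|\,dX\to0$.

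Now slide each segment of $\Omega_{k,j}$ until its midpoint lies on $\{y\cdot e=\lambda\}$. That is, define $\tilde g_{k,j}$ by
$$\int\varphi\,\tilde g_{k,j}=\int_{\Omega_{k,j}}\varphi\big(x+(\lambda-m_X)e\big)\,dX,\qquad\varphi\in C_c(\R^N).$$
This function is a superposition of indicators of centered segments, so it is $(e,\lambda)$-symmetric. For $\varphi\in C_c^1(B_j)$,
$$\Big|\int\varphi\,(g_k-\tilde g_{k,j})\Big|\leq C_e2^{-j}\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\int_{\Omega_{k,j}}|m_X-\lambda|\,dX.$$
Letting $k\to\infty$ and then $j\to\infty$ shows that $g_\infty$ is $(e,\lambda)$-symmetric.

\smallskip
\emph{Step 2.} By (\ref{large}), $g_\infty$ is not constant. So the directions with $\partial_eg_\infty=0$ lie in a proper subspace, and we discard them. Let $\psi=g_\infty*\exp(-|\cdot|^2)$. For each remaining direction of Step 1, the layer-cake formula on the lines parallel to $e$ shows that $\partial_e\psi$ has the strict sign of $\lambda(e)-y\cdot e$. Hence
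$$\{\partial_e\psi=0\}=\{y\cdot e=\lambda(e)\}.$$
Take $N$ linearly independent such directions, and let $z$ be the common point of their hyperplanes. Then $\nabla\psi(z)=0$, so $\lambda(e)=z\cdot e$ for almost every $e$. Thus $g_\infty$ is invariant under almost every reflection fixing $z$. It is therefore radial about $z$, and it is nonincreasing by Step 1.

Finally, $U=G*g_\infty>0$ is radial about $z$, and so is $|y|^\vartheta=g_\infty U^{-p}$. If $\vartheta<0$, this forces $z=0$.
\end{proof}

\begin{lemma}\label{Lcomp}
If $\alpha_0<\sigma$, then $g_k$ has a subsequence which converges in $L^1_{loc}(\R^N)$.
\end{lemma}

\begin{proof}
By (a), we may assume that $u_k$, and hence $g_k$, converges almost everywhere. It remains to prove local uniform integrability. Fix $L\geq1$ and $\delta\in(0,1)$. Let
$$W_k=\{(x,\ell)\in\Omega_k:|x|<L,\ \ell>M\},\qquad{\rm so\ that}\quad|W_k|=\int_{B_L}(g_k-M)_+.$$
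Put $c_N=\bP\{|e_1|\geq\frac12\}>0$. By (\ref{large}) and (\ref{long}), we can choose $M=M(L,\delta)$ such that $\bP\{I_X\not\subset B_{\delta/8}(x)\}\leq c_N/4$ for all $k$ and all $X=(x,\ell)\in W_k$.

Let $X=(x,\ell)$ and $Y=(y,\ell')$ belong to $W_k$, with $|x-y|\geq\delta$. For a set of directions of probability at least $c_N/2$, we have
$$I_X\subset B_{\delta/8}(x),\qquad I_Y\subset B_{\delta/8}(y),\qquad|(x-y)\cdot e|\geq\delta/2.$$
For these directions, $X,Y\in\Omega_k^e(B_{L+1})$ and $|m_X-m_Y|\geq\delta/4$. Averaging (\ref{vark}) over $e$, we see that the measure of the set of such pairs $(X,Y)$ tends to $0$. By (\ref{small}), the pairs with $|x-y|<\delta$ have measure at most $C_L\delta^{\sigma-\alpha_0}|W_k|$. Therefore
$$|W_k|^2\leq C_L\delta^{\sigma-\alpha_0}|W_k|+o(1),$$
and $\limsup_k|W_k|\leq C_L\delta^{\sigma-\alpha_0}$. Since $\delta$ is arbitrary, Vitali's theorem applies.
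\end{proof}

The next lemma is the usual point selection, see \cite{PQS,CZ}.

\begin{lemma}\label{Lpick}
If Proposition \ref{Pupper} fails, there is a flat sequence $(x_k,r_k)$ with $r_k/|x_k|\to0$ such that $u_k\to U$ and $g_k\to U^p$ locally uniformly in $\R^N$. The limit is bounded, $U=G*U^p$ and $U(0)=1$.
\end{lemma}

\begin{proof}
Take $\bar x_k\to0$ with $|\bar x_k|^\alpha u(\bar x_k)\to\infty$. Let $x_k$ maximize $(\frac12|\bar x_k|-|x-\bar x_k|)^{\alpha_0}u(x)$ over $\bar B_{|\bar x_k|/2}(\bar x_k)$, and put $2\nu_k=\frac12|\bar x_k|-|x_k-\bar x_k|$. Then $0<\nu_k\leq\frac12|x_k|$, and $u\leq2^{\alpha_0}u(x_k)$ in $B_{\nu_k}(x_k)$. Define $r_k$ by $r_k^{-\alpha_0}=|x_k|^{\frac\theta{p-1}}u(x_k)$. By maximality,
$$(\nu_k/r_k)^{\alpha_0}\geq c|\bar x_k|^\alpha u(\bar x_k)\to\infty.$$
So $r_k/|x_k|\to0$, $u_k(0)\to1$, and $u_k\leq2^{\alpha_0}$ in $B_{\nu_k/r_k}$. We conclude by (a) and (b).
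\end{proof}

\subsection{The case: $p\leq p_S$}

We recall the following Liouville theorem \cite{Li}:
\begin{equation}\label{liouville}
\text{if $1<p<p_S$, then $U=G*U^p$ has no bounded positive solution in $\R^N$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pupper} for $p\leq p_S$]
Suppose that the bound fails, and take the sequence of Lemma \ref{Lpick}. By (\ref{liouville}) we have $p=p_S$, that is, $2\alpha_0=\sigma$. Then $\theta<0$ by (\ref{range}).

By Lemma \ref{Lsym} and (\ref{large}), $U$ tends to $0$ at infinity. Choose $0<\delta<R$ such that $U^p>\frac12$ on $\bar B_\delta$ and $U^p<\frac14$ on $\partial B_R$. Take $e=x_k/|x_k|$. For large $k$, the set $B_\delta\times(\frac14,\frac12)$ is contained in $\Omega_k^e(B_R)$. Its image in $\Omega$ has measure $cA_kr_k^\sigma$.

For $X=(x,\ell)$ in this image, we have $I_X\subset B_{Rr_k}(x_k)$ and $\ell\geq cA_k^p|x_k|^\theta$. So $m_X$, $|P_X|$ and $|Q_X|$ are all equal to $(1+o(1))|x_k|$, and (\ref{PQ}) gives $|Q_X|-|P_X|=(1+o(1))|I_X|$. Hence $D(X)\geq cA_k/|x_k|$. Now (\ref{drift}) yields
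$$C\geq\frac{A_k^2r_k^\sigma}{|x_k|}\geq|x_k|^{\sigma-1-2\alpha}\to\infty,$$
a contradiction.
\end{proof}

\subsection{The case: $p>p_S$}

Here $2\alpha_0<\sigma$, so Lemma \ref{Lcomp} applies to every centered or flat sequence. We show that a lower bound on the density
$$\Theta(x,r)=\frac1{r^\sigma A(x,r)}\int_{B_r(x)}g$$
passes from one scale to all larger scales.

\begin{lemma}\label{Lpersist}
Let $p>p_S$. For every $\ep>0$ there are $\delta,\ep'>0$ with the following property. If $|x|\leq\delta$, $0<\rho\leq r\leq\delta\,d(x)$ and $\Theta(x,\rho)\geq\ep$, then $\Theta(x,r)\geq\ep'$.
\end{lemma}

\begin{proof}
We may assume that $\ep<\Theta_*:=\cK_{p,0}^p|\Sp|/(\sigma-\alpha_0)$. We claim that there is $L\geq4$ such that, whenever $|x|\leq1/L$, $0<\rho\leq d(x)/L$ and $\Theta(x,\rho)\geq\ep$, we have $\Theta(x,R\rho)\geq\ep$ for some $R\in[2,L]$.

If not, there is a flat sequence with $\Theta(x_k,r_k)\geq\ep$ and $\Theta(x_k,Rr_k)<\ep$ for $2\leq R\leq k$. By Lemma \ref{Lcomp} and (b), along a subsequence $g_k\to U^p$ in $L^1_{loc}$, where $U=G*U^p$. Since $A(x_k,Rr_k)/A_k\to R^{-\alpha_0}$, we get
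\begin{equation}\label{drop}
\int_{B_1}U^p\geq\ep,\qquad R^{\alpha_0-\sigma}\int_{B_R}U^p\leq\ep\quad{\rm for\ all}\ R\geq2.
\end{equation}
By Lemma \ref{Lsym}, $U$ is a nonincreasing function of $|y-z|$. Therefore
$$U(y)\geq\int_{B_{|y-z|}(z)}G(y-y')U^p(y')\,dy'\geq c|y-z|^{2s}U^p(y),$$
and $U\leq C|y-z|^{-\alpha_0}$. Thus $U=|y-z|^{-\alpha_0}v(\ln|y-z|)$, where $v\not\equiv0$ is a profile with $\kappa=\sigma-2\alpha_0>0$. By Lemma \ref{Lode}$(ii)$, $|y|^{\alpha_0}U(y)\to\cK_{p,0}$ at infinity. Then $R^{\alpha_0-\sigma}\int_{B_R}U^p\to\Theta_*>\ep$, which contradicts (\ref{drop}). The claim is proved.

Take $\delta=1/L$. Repeated use of the claim gives $\rho'\in[r/L,r]$ with $\Theta(x,\rho')\geq\ep$. Since $A(x,\cdot)$ is decreasing, $\Theta(x,r)\geq L^{-\sigma}\ep$.
\end{proof}

\begin{corollary}\label{Ccenter}
Let $p>p_S$. If $g_\infty$ is the $L^1_{loc}$ limit of $g_k$ along a centered sequence, then $g_\infty$ is a nonincreasing function of $|y|$.
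\end{corollary}

\begin{proof}
By Lemma \ref{Lsym}, we only need to show that $z=0$ when $\theta=0$ and $g_\infty\not\equiv0$. In this case $U>0$, so $\Theta(0,r_k)\to\int_{B_1}g_\infty>0$. By Lemma \ref{Lpersist}, $\Theta(0,r)\geq\ep'$ for all $r\in(0,\delta]$. Hence $\int_{B_t}g_\infty\geq\ep't^{\sigma-\alpha}$ for all $t>0$. So $g_\infty$ is unbounded near the origin, and $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pupper} for $p>p_S$]
Suppose that the bound fails. The sequence $(x_k,r_k)$ of Lemma \ref{Lpick} satisfies $\Theta(x_k,r_k)\to\int_{B_1}U^p>0$. By Lemma \ref{Lpersist}, there are $\delta,\ep'>0$ such that, for each $t\in(0,\delta]$,
$$\Theta(x_k,t|x_k|)\geq\ep'\qquad\text{for large }k.$$
Now consider the centered sequence $(0,|x_k|)$. By Lemma \ref{Lcomp}, along a subsequence its rescaled sources converge in $L^1_{loc}$ to some $g_\infty$, and $x_k/|x_k|\to\omega\in\Sp$. Since $A(x_k,t|x_k|)\geq t^{-\alpha_0}A(0,|x_k|)$, we obtain
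$$\int_{B_t(\omega)}g_\infty\geq\ep't^{\sigma-\alpha_0}\qquad{\rm for}\ 0<t\leq\delta.$$
So $g_\infty$ is unbounded near $\omega\neq0$. This contradicts Corollary \ref{Ccenter}.
\end{proof}

\section{Classification of isolated singularity}

\subsection{Removability and convergence}

The two lemmas of this subsection do not use the condition $p<p^*(\theta)$.

\begin{lemma}\label{Lremov}
If $|x|^\alpha u(x)\to0$ as $x\to0$, then the singularity is removable.
\end{lemma}

\begin{proof}
Fix $\beta\in(0,\sigma)$ with $\beta p<2s+\theta$, and let $\ep=\frac12\min\{\cC_s(-\alpha),\cC_s(-\beta)\}$. Choose $\delta\in(0,\frac12)$ such that $|x|^\theta u^{p-1}\leq\ep|x|^{-2s}$ in $B_\delta\setminus\{0\}$. By Lemma \ref{Lrep}, there is $C_1>0$ such that
$$u\leq\ep\,G*\big(|x|^{-2s}u\,{\bf1}_{B_\delta}\big)+C_1\qquad{\rm in}\ B_\delta\setminus\{0\}.$$
The bound $u\leq a|x|^{-\alpha}+2C_1|x|^{-\beta}$ holds in $B_\delta\setminus\{0\}$ for some $a>0$. By (\ref{power}), it then holds with $a/2$ in place of $a$. Iterating, we get $u\leq2C_1|x|^{-\beta}$. Hence $g\leq C|x|^{\theta-\beta p}$, so $g\in L^q$ for some $q>\frac N{2s}$. Therefore $V$ is continuous, and $V+H$ extends $u$ to the origin.
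\end{proof}

\begin{lemma}\label{Lconv}
Let $p\neq p_S(\theta)$. Assume that $u\leq C|x|^{-\alpha}$ near the origin, and that every limit $g_\infty$ along a centered sequence is radial about the origin. Then either the singularity is removable or (\ref{limit}) holds.
\end{lemma}

\begin{proof}
Along a centered sequence, $u_k(y)=r_k^\alpha u(r_ky)$ and $g_k\leq C|y|^{-\alpha-2s}$. By (a), a subsequence of $u_k$ converges locally uniformly in $\R^N\setminus\{0\}$ to some $U\leq C|y|^{-\alpha}$. By dominated convergence, $g_k\to|y|^\theta U^p$ in $L^1_{loc}(\R^N)$. By (b) and the hypothesis, $U=|y|^{-\alpha}v(\ln|y|)$, where $v$ is a profile with $\vartheta=\theta$.

Fix $\omega\in\Sp$. Let $\phi(t)=e^{\alpha t}u(e^t\omega)$ for $t\leq-1$, and $\phi(t)=\phi(-1)$ for $t>-1$. We have just checked the hypothesis of Lemma \ref{Lode}$(i)$. So $\phi$ has a limit $l\in\{0,\cK_{p,\theta}\}$ at $-\infty$, and every limit $U$ equals $l|y|^{-\alpha}$. It follows that $|x|^\alpha u(x)\to l$ as $x\to0$. If $l=0$, we apply Lemma \ref{Lremov}.
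\end{proof}

\subsection{The isolated singularities}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{Pupper} and Lemma \ref{Lconv}, it suffices to show that $z=0$ in Lemma \ref{Lsym} for every nonzero limit along a centered sequence. For $\theta<0$ this is part of Lemma \ref{Lsym}, and for $p>p_S$ it is Corollary \ref{Ccenter}. Let $\theta=0$ and $p<p_S$. The limit $U$ is a nonincreasing function of $|y-z|$, and $U\leq C|y|^{-\alpha}$. If $z\neq0$, then $U$ is bounded near $z$, and hence in $\R^N$. This contradicts (\ref{liouville}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $2\alpha=\sigma-1>0$ and $\alpha(p+1)=N-1$. For $\omega,\omega'\in\Sp$,
$$|\omega-e^t\omega'|^2=e^t\big(4\sinh^2\tfrac t2+|\omega-\omega'|^2\big).$$
Put $\rho=e^t$, symmetrize in $t$, and substitute $\tau=2\sinh\frac t2$. This gives
$$\int_0^\infty\frac{\rho^{\sigma-\alpha-1}\,d\rho}{|\omega-\rho\omega'|^\sigma}
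=\int_\R\frac{\cosh\frac t2\,dt}{(4\sinh^2\frac t2+|\omega-\omega'|^2)^{\sigma/2}}
=\frac c{|\omega-\omega'|^{2\alpha}}.$$
Hence $U=|x|^{-\alpha}\phi(x/|x|)$ solves $U=G*U^p$ if and only if
\begin{equation}\label{sphere}
\phi(\omega)=c\gamma\int_{\Sp}|\omega-\omega'|^{-2\alpha}\phi^p(\omega')\,d\omega'.
\end{equation}
By (\ref{power}), the constant $\cK_{p,0}$ is a solution. The function $J(\omega)=\sqrt{1-|\xi|^2}/(1-\xi\cdot\omega)$ is the conformal factor of a M\"obius transformation $\Psi$ of $\Sp$. This means that $\Psi$ has Jacobian $J^{N-1}$ and
$$|\Psi(\omega)-\Psi(\omega')|^2=J(\omega)J(\omega')|\omega-\omega'|^2.$$
Changing variables by $\Psi$ shows that $\cK_{p,0}J^\alpha$ also solves (\ref{sphere}). Thus $u_\xi=G*u_\xi^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For small $r=|x|$, monotonicity and Lemma \ref{Lmorrey} give
$$c\,r^{N+\theta}u^p(x)\leq\int_{B_r}g\leq Cr^{\sigma-\alpha},$$
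that is, $u(x)\leq C|x|^{-\alpha}$. All limits along centered sequences are radial about the origin, so Lemma \ref{Lconv} applies.
\end{proof}

\section{Application to the decay at infinity}

Consider the exterior problem
\begin{equation}\label{ext}
(-\Delta)^su=|x|^{\tilde\theta}u^p\quad{\rm in}\ \R^N\setminus\bar B_1,\qquad u=h\geq0\quad{\rm in}\ \bar B_1,
\end{equation}
with solutions defined as for (\ref{E}). Exact asymptotics for $\tilde\theta\leq0$ are given in \cite{YZ2}. For $\tilde\theta>0$, two-sided bounds are proved in \cite{YZ2} when $p<p_S$, and in \cite{CZ} under symmetry and monotonicity assumptions.

\begin{theorem}
Assume that $\tilde\theta>0$ and
$$\max\Big\{\frac{N+\tilde\theta}{N-2s},\ \frac{N+1+2s+2\tilde\theta}{N+1-2s}\Big\}<p\leq\frac{N+2s+\tilde\theta}{N-2s}.$$
Let $u$ be a solution of (\ref{ext}). Then either $|x|^{N-2s}u(x)$ has a finite limit as $|x|\to\infty$, or
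$$\lim_{|x|\to\infty}|x|^{\frac{2s+\tilde\theta}{p-1}}u(x)=\cK_{p,\tilde\theta}.$$
\end{theorem}

\begin{proof}
The Kelvin transform $u^\sharp(x)=|x|^{-\sigma}u(x/|x|^2)$ preserves $L^1_s$, and $u^\sharp$ solves (\ref{E}) with
$$\theta=p\sigma-N-2s-\tilde\theta\in(-2s,0].$$
Put $\tilde\alpha=\frac{2s+\tilde\theta}{p-1}$, so that $\alpha=\sigma-\tilde\alpha<\sigma$. The assumptions give $\sigma<2\tilde\alpha<\sigma+1$, that is, $\sigma-1<2\alpha<\sigma$. Hence (\ref{range}) holds, and Theorem \ref{T1} applies to $u^\sharp$. Since $\cC_s(-\alpha)=\cC_s(-\tilde\alpha)$, its two alternatives are those of the statement.
\end{proof}

\end{document}
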